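# A short proof of Kollár's theorem on real threefolds fibred by rational curves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Varieties are quasi-projective and geometrically irreducible. We prove the following.

**Theorem.** *Let $X$ be a smooth projective real threefold with $X(\mathbb R)$ orientable. Let $X\to S_0$ be a morphism onto a real surface whose general fibres are rational curves. Then every connected component $M$ of $X(\mathbb R)$ has the form*
$$M\cong N\ \#\ a\,\mathbb{RP}^3\ \#\ b\,(S^1\times S^2),\qquad a,b\ge0,$$
*where $N$ is Seifert fibred over a closed surface or is a connected sum of lens spaces. If $S_0$ is rational over $\mathbb C$, then $N$ can be chosen so that one of the following holds.*

1. *$N$ is Seifert fibred over a nonorientable surface, with at most 6 multiple fibres.*
2. *$N$ is Seifert fibred over $S^1\times S^1$ with no multiple fibre, or over $S^2$ with multiplicities satisfying $\sum(1-1/m_i)\le2$. In particular there are at most 4 multiple fibres.*
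3. *$N$ is a connected sum of at most 4 lens spaces.*

**Previous work.** With the bound 6 in all three cases, this is Kollár's theorem [K3, 1.1]. Catanese and Mangolte [CM1, CM2] proved the sharp inequality $\sum(1-1/m_i)\le 2$ in all three cases. They use the structure theory of [K3] and a long case analysis of singular del Pezzo surfaces of degree 1. Their improvement of case 1 is not reproved here. I know of no proof of Kollár's theorem other than the original one.

**What is new.** The proof is new, and it uses no result of [K3], [CM1] or [CM2]. There are three simplifications.

- The core of [K3], §§4–7, classifies the special fibres. It uses Mori's theory of extremal neighbourhoods, the Kollár–Mori classification of them, Cutkosky's theorems and equivariant normal forms. We show that no classification is needed. Serre duality on one fibre, together with orientability, settles everything (§3).
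- For an orientable base, one application of the Hodge index theorem replaces the smoothing of del Pezzo surfaces and the appeal to Comessatti's theorem. It also gives the sharp bound in case 2.
- A sign argument replaces the real normal forms of singular conic bundle surfaces.

**What is assumed.** We start where [K3] starts, from Kollár's earlier general theorem on the real minimal model program (MMP), stated in §2. That theorem is deep, but it says nothing about the topology of fibrations, and we use it exactly as [K3] does. The other inputs are standard.

**Borrowed ideas.** The base change in §3 is that of [MP, 2.4]. Lemma 1 is essentially a special case of [MP, 4.4], given here with a short proof. The parity argument, the cut-and-paste of §4, and the use of the surface MMP and double covers in §5 are adapted from [K3]. All of these arguments are given in full.

## 2. Reduction to a Mori fibre space

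Let $V$ be a real variety with isolated singularities. We write $\overline V$ for the *topological normalization* of $V(\mathbb R)$. It is obtained by replacing each singular point by one point for each component of its real link. In particular, isolated points are deleted.

**The real MMP** ([K2, 1.1, 1.9, 1.11, 1.12]). *Let $X$ be a smooth projective real threefold with $X(\mathbb R)$ orientable, and let $X\dashrightarrow Y$ result from the MMP over $\mathbb R$. Then:*

- *The real singular points of $Y$ are isolated hypersurface singularities, and $\overline Y$ is a closed 3-manifold.*
- *The induced map $\varphi:X(\mathbb R)\to Y(\mathbb R)$ is everywhere defined.*
- *$X(\mathbb R)$ is obtained from $\overline Y$ by taking connected sums of components, and connected sums with $\mathbb{RP}^3$ and $S^1\times S^2$. These operations take place over the finitely many points above which $\varphi$ is not a homeomorphism.*

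In particular $\overline Y$ is orientable.

Run the MMP for $X$ over $S_0$. Since $K_X$ has degree $-2$ on the general fibre, it ends with a Mori fibre space
$$g:Y\to S.$$
Here $Y$ is terminal, $-K_Y$ is $g$-ample, and $S$ is a normal projective surface birational to $S_0$. All fibres of $g$ are curves. Indeed, a divisor with finite image would miss the general fibre, so a multiple of it would be a pull-back from $S$, which is absurd.

## 3. The real fibres

### Passing to a smooth base

Fix $s\in S(\mathbb R)$. A general hyperplane section of $Y$ is smooth, and it is finite over a neighbourhood of $s$. A normal surface germ finitely covered by a smooth germ is a quotient singularity [Br, §2]. So $s$ has a neighbourhood $U=\Delta/G$, where $\Delta\subset\mathbb C^2$ is a ball and $G$ is a finite group acting freely on $\Delta\setminus0$.

The group $G$ and the lifts of complex conjugation form a finite group $\hat G$, in which $G$ has index 2. By averaging the coordinates we may assume that $\hat G$ acts by linear and antilinear maps.

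Let $Y'$ be the normalization of $Y_U\times_U\Delta$, with its $\hat G$-action and its projection $g':Y'\to\Delta$. The quotient map $Y'\to Y_U=Y'/G$ is unramified off the fibre over $s$. By purity it is unramified over all smooth points. It is also unramified over all real points, because the link of an isolated threefold hypersurface singularity is simply connected [Mi, 5.2]. Moreover $Y'$ is terminal [KM, 5.20], and $-K_{Y'}$ is $g'$-ample.

Call an involution in $\hat G\setminus G$ a *conjugation*. A point of $Y'$ over $Y(\mathbb R)$ has trivial stabilizer in $G$, so its stabilizer in $\hat G$ has order 2. Thus:

$$\text{each point of }Y'\text{ over }Y(\mathbb R)\text{ is fixed by exactly one conjugation.}\tag{1}$$

The same holds for points of $\Delta\setminus0$ over $U(\mathbb R)$. Let $\sigma$ run over the conjugations up to $G$-conjugacy, and let $G_\sigma\subset G$ be the centralizer of $\sigma$. Then
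$$Y_U(\mathbb R)=\coprod_\sigma Y'^\sigma/G_\sigma,\qquad U(\mathbb R)\setminus s=\coprod_\sigma(\Delta^\sigma\setminus 0)/G_\sigma .$$

The group $G_\sigma$ acts linearly on the disc $\Delta^\sigma$, and freely off $0$. So it is a cyclic group of rotations. Hence $\overline S$ is a closed surface, whose part over $U$ is the disjoint union of the discs $\Delta^\sigma/G_\sigma$. The two decompositions also show that $g$ lifts to a continuous map
$$Y(\mathbb R)\to\overline S.\tag{2}$$
Let $p:\overline Y\to\overline S$ be the induced map.

### Duality on the fibre

Let $Z=g'^{-1}(0)$ be the scheme-theoretic fibre, and put $\omega=\omega_{Y'}$. Since $Y'$ is Cohen–Macaulay and $\Delta$ is smooth, $g'$ is flat. Also $Z$ is a Cohen–Macaulay curve with dualizing sheaf $\omega_Z=\omega\otimes\mathcal O_Z$.

Relative Kawamata–Viehweg vanishing, valid in the analytic setting [Na], gives $R^1g'_*\mathcal O_{Y'}=0$. As the fibres are curves,
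$$H^1(\mathcal O_C)=0\quad\text{for every closed subscheme }C\subset Z.$$
So every component of $Z_{\rm red}$ is a $\mathbb P^1$, and two components meet in at most one point. By flatness $\chi(\mathcal O_Z)=1$, so $H^0(\mathcal O_Z)=\mathbb C$.

**Lemma 1.** *If $C\subset Z$ is a closed subscheme with $H^1(\omega\otimes\mathcal O_C)\ne0$, then $C=Z$.*

*Proof.* By Serre duality there is a nonzero map $\omega_Z\otimes\mathcal O_C\to\omega_Z$. This is a nonzero endomorphism of $\omega_Z$ killed by the ideal of $C$. But $\mathcal End(\omega_Z)=\mathcal O_Z$ and $H^0(\mathcal O_Z)=\mathbb C$. So the ideal of $C$ is zero. ∎

For a reduced curve $C\subset Z$ put $L_C=(\omega\otimes\mathcal O_C)/\text{torsion}$. Suppose $C$ is irreducible, and choose $r>0$ with $rK_{Y'}$ Cartier. Then $L_C^{\otimes r}$ injects into $\mathcal O_C(rK_{Y'})$, so $\deg L_C<0$. With Lemma 1 this gives
$$\deg L_C=-1\quad\text{unless }C=Z.\tag{3}$$

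### Parity

Let $W'$ be the topological normalization of $Y'^\sigma$. It is an unramified cover of an open subset of $\overline Y$, hence an orientable 3-manifold.

**Lemma 2.** *Let $C\ne Z$ be a $\sigma$-invariant component of $Z_{\rm red}$ with $C^\sigma\ne\emptyset$. Then the circle $C^\sigma$ does not lift to a closed loop in $W'$.*

*Proof.* The sheaf $\omega$ is invertible near $Y'^\sigma$, so it defines a real line bundle on $Y'^\sigma$. Off a finite set, its pull-back to $W'$ is the orientation bundle. Removing finitely many points does not change the fundamental group of a 3-manifold, so this pull-back is trivial. On $C^\sigma$, however, the bundle is the Möbius bundle, by (3). ∎

### The three possibilities

**Proposition 3.** *Let $x\in\overline S$ lie over $s$. Then one of the following holds.*

- **(a)** *$p^{-1}(x)$ is a finite, possibly empty, disjoint union of points and arcs.*
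- **(b)** *$S$ is smooth at $s$, and $p$ has a continuous section near $x$.*
- **(c)** *For some $m\ge2$, the germ $(S,s)$ is $u^2+v^2=w^m$, and near $x$ the map $p$ is a Seifert fibration with central fibre of multiplicity $m$. No other point of $\overline S$ over $s$ lies in the image of $p$.*

*Proof.* Let $\sigma$ be the conjugation corresponding to $x$. We may assume $Z^\sigma\neq\emptyset$.

*Case 1: $Z\cong\mathbb P^1$ as a scheme.* Then $g'$ is smooth along $Z$. After shrinking $\Delta$, the map $Y'^\sigma\to\Delta^\sigma$ is a circle bundle.

The finite group $\hat G$ preserves a round metric on the sphere $Z$. A conjugation with a fixed point on $Z$ therefore fixes a great circle. Any two great circles meet, so by (1), $\sigma$ is the only such conjugation. This proves the last sentence of (c), and shows that $G=G_\sigma$.

Thus $G$ is a rotation group of some order $m$, acting freely on the circle bundle. If $m=1$ we get (b). Otherwise the quotient is a Seifert solid torus of multiplicity $m$. In orthonormal coordinates $\alpha,\beta$ on $\Delta^\sigma$, the invariants of $G$ are generated by $u\pm iv=(\alpha\pm i\beta)^m$ and $w=\alpha^2+\beta^2$. This gives (c).

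*Case 2: some $y\in Z^\sigma$ lies on two components $C_1,C_2$ of $Z_{\rm red}$.* Put $C=C_1\cup C_2$. Since $\omega$ is invertible at $y$, the sheaf $L_C$ is a line bundle. It has degree $-2$ by (3), so $\chi(L_C)=-1$. Lemma 1 gives $Z=C$.

Now $G$ fixes $y$, the only singular point of $Z$. So $G=1$ and $S$ is smooth at $s$. If $\sigma$ exchanges $C_1$ and $C_2$, then $Z^\sigma=\{y\}$ and (a) holds. Otherwise the reduced curve $Z$ has a smooth real point. There $g$ is a submersion, and (b) holds.

*Case 3: neither of the above.* Then $Z^\sigma$ is a disjoint union of circles $C^\sigma$ as in Lemma 2. In $W'$ each of them is cut open at one or more points. So the central fibre of $W'$ is a disjoint union of points and arcs. No nontrivial finite group acts freely on a point or an arc, so $G_\sigma$ permutes these pieces freely. The quotient is as in (a). ∎

## 4. The topology

Fix a component $F$ of $\overline S$ such that $W=p^{-1}(F)$ is nonempty. Then $W$ is a closed orientable 3-manifold, possibly disconnected.

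**Proposition 4.** *One of the following holds.*

- **(A)** *Every point of $F$ has type (b) or (c), and $W$ is connected and Seifert fibred over $F$. Its multiple fibres are those given by (c).*
- **(B)** *Every component of $W$ is a connected sum of lens spaces and copies of $S^1\times S^2$. The lens spaces other than $S^3$ correspond bijectively to the points of $F$ of type (c), and have fundamental groups of the corresponding orders $m$.*

*Proof.* **General points.** Outside finitely many points of $S$, both $S$ and $Y$ are smooth and $g$ is an ordinary conic bundle with smooth discriminant. This is the description of a regular surface with relatively ample $-K$ over a discrete valuation ring, applied along the curves of $S$.

At the remaining real points of the discriminant, the local equation is $z_1^2\pm z_2^2=tz_0^2$. Lemma 2 excludes the minus sign. So, locally over the complement of a finite set $T\subset F$, the surface $S$ is smooth and $p$ is empty, a circle bundle, or a *fold*
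$$\mathbb C\times\mathbb R\to\mathbb R^2,\qquad (z,r)\mapsto(|z|^2,r).$$

**Special points.** For $x\in T$, let $\rho$ be the squared distance to the image of $x$ in an affine embedding of $S(\mathbb R)$. For small $\varepsilon$, the component $D_x\subset F$ of $\{\rho\le\varepsilon\}$ containing $x$ is a disc, with boundary transverse to the fold curves.

A continuous semialgebraic function on a compact semialgebraic set is piecewise linear in a suitable triangulation [Sh]. Applied to $\rho\circ g$, this shows that $H_x=p^{-1}(D_x)$ is a regular neighbourhood of the graph $p^{-1}(x)$. So $H_x$ is a disjoint union of orientable handlebodies. There are two cases.

*The map $p$ is a circle bundle over all of $\partial D_x$.* Then $\partial H_x$ is a torus, so $H_x$ is a solid torus. This excludes type (a). In type (c), $H_x$ is already Seifert fibred. In type (b), the section over $\partial D_x$ is a meridian meeting each boundary fibre once. So the fibration of $\partial H_x$ extends to a product fibration $H_x\cong D_x\times S^1$.

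*Otherwise.* Then $p(W)\cap\partial D_x$ is a disjoint union of arcs ending at fold points, and over each arc lies a 2-sphere. So $H_x$ is a union of balls, one for each arc. By coning, we identify each ball with the standard fold over a half-disc, attached along that arc.

**Assembly.** Start from $p(W)\setminus\bigcup\operatorname{int}D_x$ and attach these discs and half-discs. We obtain a compact surface $B$ and a map $W\to B$. It is a Seifert fibration over the interior and a fold along the boundary. Its multiple fibres are those of type (c).

The surface $F\setminus\bigcup\operatorname{int}D_x$ is connected. So if some component of $B$ has no boundary, then $B=F$ and (A) holds.

Otherwise, cut $B$ along disjoint proper arcs into discs, each carrying at most one multiple fibre. Over each arc lies a 2-sphere. Cut $W$ along these spheres and cap off with standard folded balls. Each component of $W$ is then a connected sum of copies of $S^1\times S^2$ and of the resulting manifolds over discs.

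Such a manifold is a union of two solid tori. One lies over a smaller disc, and in it the general fibre is $m$ times the core, where $m=1$ if there is no multiple fibre. The other lies over a collar of the boundary, and in it the general fibre is a meridian. The union is a lens space with fundamental group $\mathbb Z/m$. So (B) holds. ∎

## 5. Counting points on the base

**Proposition 5.** *Let $S$ be a normal projective real surface, rational over $\mathbb C$. Let $F$ be a component of $\overline S$ passing through distinct points $s_1,\dots,s_k$ of $S$, of types $u^2+v^2=w^{m_i}$ with $m_i\ge2$.*

1. *If all $m_i\ge3$, then $k\le4$.*
2. *Suppose that $F\to S$ is injective and meets no other singular point. Then $k\le6$. If moreover $F$ is orientable, then $\sum(1-1/m_i)\le\chi(F)$.*

*Proof.* Resolve all other singular points of $S$, and replace $F$ by the component containing its smooth part. This preserves the hypotheses. Now $S$ has only the Du Val points $s_i$. Let $\tilde S$ be its minimal resolution.

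Over $s_i$ lies a chain of $m_i-1$ curves of self-intersection $-2$. *Complex conjugation reverses this chain*, since the conjugate curves $u\pm iv=w=0$ meet its opposite ends.

**The orientable case.** The space $S(\mathbb C)$ is an orbifold. Its intersection form embeds in that of the rational surface $\tilde S$, so it has exactly one positive square. Conjugation fixes $[F]$ and negates the hyperplane class. These two classes are therefore orthogonal, and $[F]^2\le0$.

Near $s_i$ the pair $(S,F)$ is $(\mathbb C^2,\mathbb R^2)/(\mathbb Z/m_i)$. Choose a vector field $\xi$ on $F$ that is radial near each $s_i$ and has nondegenerate zeros elsewhere. The indices of these other zeros sum to $\chi(F)-k$.

Push $F$ off itself along $\sqrt{-1}\,\xi$. An ordinary zero contributes minus its index to $[F]^2$. The point $s_i$ contributes $-1$ in $\mathbb C^2$, hence $-1/m_i$ in the quotient. So
$$0\ \ge\ [F]^2=-\chi(F)+\sum_i\Bigl(1-\frac1{m_i}\Bigr).$$

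To bound $k$ in general, run the MMP for $S$ over $\mathbb R$. Consider a birational contraction or a contraction to a curve. A curve of negative self-intersection on $\tilde S$ lying in a fibre has $K_{\tilde S}$-degree at most $0$. So it is a $(-1)$-curve or one of the $(-2)$-curves over the $s_i$.

**Birational steps avoid the $s_i$.** Over the image of a contracted curve all discrepancies are positive, so this image is a smooth point. Its preimage in $\tilde S$ arises by successive blow-ups with no centre on a $(-2)$-curve. It is therefore a chain $(-2,\dots,-2,-1)$.

Suppose this chain contains the curves over $s_i$. Conjugation preserves each of its curves, so $m_i=2$ and the chain is $(-2,-1)$. The real circle of the $(-1)$-curve crosses that of the $(-2)$-curve exactly once. It thus joins the two half-cones of $u^2+v^2=w^2$ through smooth real points. Both half-cones then belong to $F$. This is impossible under either hypothesis.

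So each birational step is an ordinary blow-down away from the $s_i$, and preserves the hypotheses. We may therefore assume that $S$ is a conic bundle of relative Picard number 1, or a del Pezzo surface.

**Conic bundles $h:S\to\Gamma$.** Consider the fibre of $\tilde S$ containing the curves over some $s_i$. It arises from a fibre $(-1,-1)$ by further blow-ups with no centre on a $(-2)$-curve.

- If the first centre is not the node, the fibre is a chain $(-1,-2,\dots,-2,-1)$. The fibres of $h$ are irreducible over $\mathbb R$, so the two ends are conjugate. Then $s_i$ is the only real point of its fibre in $S$.
- If the first centre is the node, there is from then on a single $(-1)$-curve, of multiplicity 2. The $(-2)$-curves form at most two connected sets. So the fibre in $S$ is a double curve through at most two of the $s_j$.

Let $t$ be a real local coordinate at $h(s_i)$. In neither case does $t\circ h$ change sign at a smooth real point of $S$ on this fibre.

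The points $h(s_i)$ cut the circle $\Gamma(\mathbb R)$ into arcs. We have just seen that no smooth point of $F$ is a limit of points over two different arcs. The smooth part of $F$ is connected, so $h(F)$ lies in the closure of one arc. Hence the $s_i$ lie in at most two fibres, and $k\le4$.

**Del Pezzo surfaces of degree $d\ge 1$.** We use the classical facts in [Do, Ch. 8]. The $(-2)$-curves are linearly independent in $K_{\tilde S}^\perp$, which has rank $9-d$. So
$$\sum(m_i-1)\le9-d .$$
This proves statement 1, and gives $k\le 6$ when $d\ge3$.

For $d=2$, the surface is a double plane branched along a reduced quartic. For $d=1$, it is a double cover of a quadric cone, branched at the vertex and along a reduced cubic section missing the vertex. In both cases the singular points of $S$ correspond to those of the branch curve.

A connected reduced curve with $r$ components has at most $p_a+r-1$ singular points. For $d=2$ we have $p_a=3$ and $r\le4$. For $d=1$ we have $p_a=4$ and $r\le3$. So $k\le6$. ∎

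## 6. Proof of the Theorem

The set $\varphi(M)\subset Y(\mathbb R)$ is connected, so the map (2) sends it into one component $F$ of $\overline S$. By §2, $M$ is a connected sum of some components of $W=p^{-1}(F)$ with copies of $\mathbb{RP}^3$ and $S^1\times S^2$. Apply Proposition 4.

*In case (A),* take $N=W$, which is Seifert fibred over $F$. Every singular point of $S$ on $F$ has type (c). Since $p(W)=F$, the last sentence of (c) shows that $F\to S$ is injective.

If $S_0$ is rational over $\mathbb C$, Proposition 5(2) applies. For nonorientable $F$ it gives case 1. For orientable $F$ it gives $0\le\sum(1-1/m_i)\le\chi(F)$, which is case 2.

*In case (B),* the lens spaces with $m=2$ are copies of $\mathbb{RP}^3$. Let $N$ be the connected sum of the lens spaces with $m\ge3$ that occur in $M$, or $S^3$ if there are none. By (c), they correspond to distinct singular points of $S$ on $F$. If $S_0$ is rational over $\mathbb C$, Proposition 5(1) shows that there are at most 4 of them. This is case 3. ∎
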